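\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[matrix,arrow]{xy}
\usepackage[pdfborder={0 0 0}]{hyperref}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\spl}{spl}
\DeclareMathOperator{\Cobar}{Cobar}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mH}{{\mathbb H}}
\newcommand{\mK}{{\mathbb K}}
\newcommand{\mN}{{\mathbb N}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Jc}{{\mathcal J}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Pc}{{\mathcal P}}
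\newcommand{\Qc}{{\mathcal Q}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bGr}{\mathbf{Gr}}
\newcommand{\Spgl}{\mathrm{Sp}^{\gl}}
\newcommand{\ad}{\mathfrak{ad}}
\newcommand{\sa}{\mathfrak{sa}}
\newcommand{\sm}{\wedge}
\newcommand{\iso}{\cong}
\newcommand{\upi}{{\underline\pi}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rk}[equation]{Remark}
\newtheorem{eg}[equation]{Example}
\newtheorem{construction}[equation]{Construction}
\newtheorem{notation}[equation]{Notation}

\begin{document}

\title[Natural and comultiplicative global splittings]{Natural and comultiplicative global splittings of Stiefel manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the real, complex and quaternionic Stiefel manifolds $\bL(V,V\oplus W)$ have an essentially unique stable splitting that is natural in $V$ and $W$ and genuinely equivariant for all compact Lie groups. It induces Schwede's global splittings, and extends them to the full symmetry group of $W$. In the complex case it is an equivalence of $A_\infty$-coalgebras. This is optimal: no splitting of $U/U(m)$ is $E_2$-comultiplicative, and no splitting of $O/O(m)$ or $Sp/Sp(m)$ is even homotopy comultiplicative.

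We deduce Ullman's conjecture on spaces of equivariant isometries, and the equivariant splitting of polynomial loops on Stiefel manifolds conjectured by Crabb. We also identify the suspended Mitchell--Richter filtration with the cobar construction on Miller's filtration, which answers a question of Hahn and Yuan.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This article strengthens Schwede's global stable splittings \cite{schwede:stiefel} of $O/O(m)$, $U/U(m)$ and $Sp/Sp(m)$, which in turn refine a theorem of Miller \cite{miller}. We show that they come from one splitting that is natural in all the data, and that naturality determines this splitting. We then determine how much of the diagonal it respects.

Let $\mK$ be $\mR$, $\mC$ or $\mH$, with group of $\mR$-algebra automorphisms $G(\mK)$. For $\mK$-inner product spaces $V$ and $W$ we consider the Stiefel manifold of isometric embeddings and its eigenspace filtration,
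\[ M(V,W)=\bL^\mK(V,V\oplus W)\ ,\qquad F_k(V,W)=\{f\in M(V,W) : \rank(f-i_1)\leq k\}\ , \]
where $i_1$ is the inclusion of $V$. The subquotients are the Thom spaces
\[ D_k(V,W)\ =\ Gr_k(V)^{\Hom(\xi,W)\oplus\ad(\xi)}\ , \]
with $\xi$ the tautological bundle and $\ad(\xi)$ its skew-adjoint endomorphisms. A {\em splitting} is a sequence of sections $s_k$ of the projections $\Sigma^\infty_+F_k\to\Sigma^\infty D_k$. It is {\em $E_n$-comultiplicative} if the $\Sigma^\infty D_k$ can be made into a graded $E_n$-coalgebra in such a way that $\sum s_k$ lifts to an equivalence of $E_n$-coalgebras. Here $\Sigma^\infty_+M$ is a coalgebra via the diagonal.

All these spaces are functors on the topological category $\Pc$ of pairs $(V,W)$. Its morphisms are pairs of isometric embeddings that are semilinear for the same element of $G(\mK)$. We work with {\em $\Pc$-global spectra}. These are continuous functors from $\Pc$ to orthogonal spectra, and a morphism is inverted if it is a genuine $G$-equivalence at $(V,W)$ whenever a compact Lie group $G$ acts on $(V,W)$. Our main result combines Theorems \ref{thm:stiefel}, \ref{thm:comult} and \ref{thm:sharp}.

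\medskip
\noindent{\bf Theorem.}
\begin{enumerate}[(i)]
\item The eigenspace filtration has a splitting
\[ \Sigma^\infty_+\bL^\mK(V,V\oplus W)\ \simeq\ {\bigvee}_{k\geq0}\ \Sigma^\infty Gr_k(V)^{\Hom(\xi,W)\oplus\ad(\xi)} \]
in $\Pc$-global spectra, and the space of such splittings is contractible.
\item Let any topological group $C$ act on $W$ by semilinear isometries. The splitting of (i) induces an isomorphism
\[ \Sigma^\infty_+\bL/W\ \iso\ {\bigvee}_{k\geq0}\ \Sigma^\infty(\bGr_k^\mK)^{\Hom(\mK^k,W)\oplus\ad(k)} \]
in the $C$-global stable homotopy category. For $W=\mK^m$ and $C=G(\mK)$ this is Schwede's isomorphism.
\item For $\mK=\mC$, with complex conjugation forgotten, the splitting of (i) is $E_1$-comultiplicative. So are the induced global splitting of $\mathbf U/m$ and the induced $G$-equivariant splitting of $M(V,W)$, for all unitary representations $V$ and $W$ of a compact Lie group $G$.
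\item Non-equivariantly, and for every $m\geq0$, no splitting of $U/U(m)$ is $E_2$-comultiplicative, and no splitting of $O/O(m)$ or $Sp/Sp(m)$ is comultiplicative up to homotopy. No splitting of $O$, $U$ or $Sp$ is multiplicative for the Pontryagin product.
\end{enumerate}
\medskip

In (ii), $\bL/W$ is the orthogonal $C$-space $U\mapsto M(U\otimes_\mR\mK,W)$, and the summands are the global Thom spaces $U\mapsto D_k(U\otimes_\mR\mK,W)$. So the Galois group in \cite{schwede:stiefel} can be enlarged to $O(m)$, $U(m)\rtimes G(\mC)$ or $Sp(m)\rtimes G(\mH)$. Part (i) also contains the equivariant splittings of the finite-dimensional Stiefel manifolds, which the global theorem of \cite{schwede:stiefel} does not cover. By (iii), cup products on complex Stiefel manifolds add the indices of the summands, in every multiplicative global or equivariant cohomology theory.

The proof rests on a vanishing result, Theorem \ref{thm:vanishing}. It splits every filtration whose $k$-th subquotient depends on $W$ like the Thom space of $\Hom(\xi,W)$ for a bundle $\xi$ of rank $k$. We give three further applications.

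Ullman \cite{ullman} built a tower of $G$-spectra under $\Sigma^\infty_+\bL^\mC(V,V')$ for arbitrary representations $V$ and $V'$. He conjectured that it splits when $V$ is a subrepresentation of $V'$, and proved this for $\dim V=2$. Theorem \ref{thm:ullman} shows that the tower splits precisely in that situation.

Crabb \cite{crabb} conjectured an equivariant splitting for loops on complex Stiefel manifolds; see the account in \cite{tynan}. Arone \cite{arone} proved the non-equivariant statement, and Tynan \cite{tynan} treated complex conjugation. Theorem \ref{thm:loops} splits the polynomial loop space with all its symmetries.

Hahn and Yuan \cite{hahn-yuan} showed that the Mitchell--Richter filtration of $\Sigma^\infty_+\Omega SU(n)$ is a filtered $A_\infty$-ring and splits as such. They asked about general Stiefel manifolds and about equivariant analogs \cite[Questions 2 and 4]{hahn-yuan}. Theorem \ref{thm:cobar} provides both, at the level of suspension spectra, where their theorems are stated. A stable splitting of the free loop space follows.

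\smallskip

We close with some comments on where the ingredients come from. For an individual pair $(V,W)$, an equivariant splitting is due to Crabb \cite{crabb}. The idea that functoriality in $W$ forces a splitting is Arone's \cite{arone}. He proved the non-equivariant existence statement in Theorem \ref{thm:split} by adapting an argument of Goodwillie to the calculus of Weiss \cite{weiss}. Hahn and Yuan observed that this method respects multiplicative structure. We use no Taylor towers, but our functor $Z_n$ is a colimit version of Weiss' $n$-th derivative; see \cite{malin-taggart} for related non-equivariant duality results. The manipulations of eigenvalues in Proposition \ref{prop:theta} are in the spirit of Ullman's functional calculus. The open sets of Section \ref{sec:diagonal} generalize those used by Singhof \cite{singhof} to compute the Lusternik--Schnirelmann category of unitary groups. In contrast to (iv), Kitchloo \cite{kitchloo} showed that Miller's splitting of the unitary group is multiplicative in complex oriented homology.

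\smallskip

{\bf Organization.} Section \ref{sec:warmup} shows the two main ideas in their simplest form. In Section \ref{sec:cross} we introduce the functors $Z_n$ and evaluate them on Thom spaces. Section \ref{sec:splitting} proves the vanishing theorem and parts (i) and (ii) of the main theorem, and Section \ref{sec:diagonal} proves (iii) and (iv). Sections \ref{sec:ullman} and \ref{sec:loops} contain the applications. Appendix \ref{app:global} sets up diagrams of global spectra, and Appendix \ref{app:linear} supplies the linear algebra. Numbered references to \cite{schwede:stiefel} follow the arXiv version.

\section{Warm-up: rank one and the unitary group}\label{sec:warmup}

Nothing in the sequel depends on this section.

Let $X$ be a functor from inner product spaces to spectra, and let $Z_1X(W)$ be the mapping cone of $X(W)\to X(W\oplus\mK)$. The group $I(1)$ of unit scalars acts on it, and the connecting map yields a natural morphism $(\Omega Z_1X)_{hI(1)}\to X$. If $X$ is constant, the source is trivial. If $X(W)=\Sigma^\infty S^W$, then $Z_1X(W)\simeq I(1)_+\sm X(W)\sm S^1$, and the morphism is an equivalence. So there are no essential natural stable maps from $S^W$ to a constant functor. In higher rank we will replace the mapping cone by a total cofiber over all subspaces of $\mK^n$.

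For the second idea, let $c_1,c_2:S^1\to S^1$ be degree one maps that send the complements of two disjoint open arcs in $S^1\setminus\{1\}$ to $1$. By functional calculus, $f\mapsto(c_1(f),c_2(f))$ is a deformation of the diagonal of $U(V)$. Each eigenvalue lies in at most one arc, so
\[ \rank(c_1(f)-1)+\rank(c_2(f)-1)\ \leq\ \rank(f-1)\ . \]
Thus the deformed diagonal is filtered. For $W\ne0$ this functional calculus is not available. We will instead count the eigenvalues in an arc, and move the arcs by M\"obius transformations.

\section{The unstable cross effects}\label{sec:cross}

In this section we define the functors to which our method applies, and we compute their total cofibers. Everything takes place at the level of spaces.

\begin{notation}
Inner product spaces are finite-dimensional. We write $\Jc$ for the topological category of $\mK$-inner product spaces whose morphisms are the pairs $(\psi,\tau)$, with $\tau\in G(\mK)$ and $\psi$ a $\tau$-semilinear map satisfying $[\psi x,\psi y]=\tau[x,y]$. The automorphism group of $\mK^n$ is $\tilde I(n)=I(n)\rtimes G(\mK)$, where $I(n)$ is $O(n)$, $U(n)$ or $Sp(n)$.

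We write $\sa(V)$ for the self-adjoint endomorphisms of $V$. It contains the cone $P(V)$ of positive semidefinite endomorphisms, whose boundary $\partial P(V)$ consists of the singular ones. For $V=\mK^n$ we abbreviate to $\sa(n)$ and $P(n)$. The positive and negative parts of $\alpha\in\sa(V)$ are $\alpha_\pm\in P(V)$, so that $\alpha=\alpha_+-\alpha_-$. A superscript $+$ denotes one-point compactification.

A {\em parameter category} is an essentially small topological category $\Ac$ with a continuous functor to the group $G(\mK)$. We fix one and set $\Dc=\Ac\times_{G(\mK)}\Jc$. Its objects are the pairs $(a,W)$, and its morphisms are pairs of morphisms over the same element of $G(\mK)$. For $\Ac=\Jc$ we obtain $\Pc$. A {\em $G$-object} of a topological category is an object with a continuous action of a compact Lie group $G$. A $G$-object of $\Ac$ or $\Dc$ determines a homomorphism $G\to G(\mK)$, and we set $G[n]=G\times_{G(\mK)}\tilde I(n)$.
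\end{notation}

\begin{defn}\label{def:thom}
A continuous functor $X$ from $\Dc$ to based spaces is a {\em Thom functor of rank $k$} if for every $G$-object $a$ of $\Ac$ there is an isomorphism
\[ X(a,W)\ \iso\ B^{\omega\oplus\Hom(\xi,W)} \]
of functors on $G\times_{G(\mK)}\Jc$. Here $B$ is a compact Hausdorff $G$-space and $\omega$ is a real $G$-vector bundle over $B$. Moreover, $\xi$ is a bundle of $k$-dimensional $\mK$-inner product spaces on which $G$ acts by isometries, semilinearly with respect to $G\to G(\mK)$.
\end{defn}

Thom functors of rank $k$ are closed under suspension, and ranks add under smash product.

\begin{eg}\label{eg:stiefel}
The Cayley transform identifies $F_k(V,W)\setminus F_{k-1}(V,W)$ with the total space of $\Hom(\xi,W)\oplus\ad(\xi)$ over $Gr_k(V)$, see \cite{miller,crabb} or \cite[Propositions B.8 and B.11]{schwede:stiefel}. Its formula involves only compositions, adjoints and real scalars. So the homeomorphism $F_k/F_{k-1}\iso D_k$ is natural on $\Pc$, and $D_k$ is a Thom functor of rank $k$.
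\end{eg}

\begin{construction}
For $n\geq1$ and $0\leq j\leq n$ we set
\[ K(j,n)\ =\ \{(\varphi,q)\in\bL^\mK(\mK^j,\mK^n)\times P(n)\ :\ q\varphi=0\}^+\ . \]
This is contravariant for linear isometric embeddings between the spaces $\mK^j$. For a continuous functor $X$ from $\Dc$ to based spaces or orthogonal spectra we form the enriched coend
\[ Z_nX(a,W)\ =\ \int^{j}X(a,W\oplus\mK^j)\sm K(j,n)\ . \]
Informally, a point consists of some $q\in P(n)$ and a point of $X(a,W\oplus\ker q)$. The group $I(n)$ acts through $K(j,n)$. A morphism of $\Dc$ over $\tau$ induces a map by applying $\tau$ to all coordinates. So $G[n]$ acts on $Z_nX(a,W)$ for every $G$-object $(a,W)$. The construction commutes with $\Sigma^\infty$, with suspension and with mapping cones.
\end{construction}

\begin{prop}\label{prop:filtration}
At every $G$-object, $Z_nX(a,W)$ has a natural finite filtration by $G[n]$-equivariant h-cofibrations with subquotients
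\[ I(n)_+\sm_{I(n-r)\times I(r)}\left(X(a,W\oplus\mK^{n-r})\sm S^{\sa(r)}\right)\ ,\qquad r=0,\dots,n\ . \]
\end{prop}
\begin{proof}
We filter $K(j,n)$ by the rank of $q$. The $r$-th stage arises from the previous one by attaching
\[ I(n)_+\sm_{I(n-r)\times I(r)}\left(\bL^\mK(\mK^j,\mK^{n-r})_+\sm P(r)^+\right) \]
along the subspace defined by $\partial P(r)^+$. Indeed, the evident map is a relative homeomorphism of compact Hausdorff pairs, natural in $j$. For $r\geq1$ the map $\partial P(r)\times[0,\infty)\to P(r)$, $(q,t)\mapsto q+t$, is a homeomorphism. So $P(r)^+$ is equivariantly the reduced cone on $\partial P(r)^+$, and the logarithm identifies the quotient with $S^{\sa(r)}$. The coend preserves these pushouts, and it takes $\bL^\mK(-,\mK^{n-r})_+$ to $X(a,W\oplus\mK^{n-r})$.
\end{proof}

We write $\rho:Z_nX\to X\sm S^{\sa(n)}$ for the projection onto the last subquotient.

\begin{prop}\label{prop:cross}
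Let $X$ be a Thom functor of rank $k$, and let $(a,W)$ be a $G$-object.
\begin{enumerate}[\em (i)]
\item For $n>k$, the based space $Z_nX(a,W)$ is $G[n]$-equivariantly contractible.
\item Let $k\geq1$. Let $T$ be the Thom space of the pullback of $\omega\oplus\Hom(\xi,W)$ to the frame bundle of $\xi$, with projection $p:T\to T/I(k)=X(a,W)$. There is a $G[k]$-homotopy equivalence $T\sm S^{\sa(k)}\to Z_kX(a,W)$ whose composite with $\rho$ is $G[k]$-homotopic to $p\sm S^{\sa(k)}$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $X(a,W\oplus\mK^j)\iso T\sm_{I(k)}S^{\Hom(\mK^k,\mK^j)}$, naturally in $j$. We set
\[ Z(n,k)\ =\ \{(q,x)\in P(n)\times\Hom(\mK^k,\mK^n)\ :\ qx=0\}\ . \]
The map
\[ \int^jS^{\Hom(\mK^k,\mK^j)}\sm K(j,n)\ \to\ Z(n,k)^+\ ,\qquad [y,\varphi,q]\longmapsto(q,\varphi y)\ , \]
is bijective, because every point other than the basepoint has a representative in which the image of $\varphi$ is all of $\ker q$. By compactness it is a homeomorphism. Hence $Z_nX(a,W)\iso T\sm_{I(k)}Z(n,k)^+$.

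Proposition \ref{prop:theta} provides an equivariant homotopy equivalence
\[ \theta:\bL^\mK(\mK^n,\mK^k)_+\sm S^{\sa(n)}\to Z(n,k)^+\ ,\qquad \theta(\varphi,\alpha)=(\alpha_+,\alpha_-\varphi^*)\ . \]
For $n>k$ its source is a point, which proves (i). For $n=k$ it induces the equivalence in (ii). The composite with $\rho$ is $p\sm\ell$, where $\ell$ is the collapse map of the open embedding $\exp:\sa(k)\to\sa(k)$. The open embeddings $\alpha\mapsto s+(\exp(s\alpha)-1)/s$, for $s\in[0,1]$, form an equivariant isotopy from the identity to $\exp$. So $\ell$ is equivariantly homotopic to the identity.
\end{proof}

\section{The stable splitting}\label{sec:splitting}

We now turn Proposition \ref{prop:cross} into a vanishing theorem in the stable $\infty$-category $\Spgl_\Dc$ of $\Dc$-global spectra, defined in Appendix \ref{app:global}. The splitting theorems follow from it.

\begin{construction}
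For an orthogonal spectrum $Y$ with $I(n)$-action we define an orthogonal spectrum $Y_h$ by
\[ Y_h(U)\ =\ \bL^\mK(\mK^n,U_\mK)_+\sm_{I(n)}Y(U)\ ,\qquad\text{where } U_\mK=U\otimes_\mR\mK\ . \]
If $G[n]$ acts on $Y$, then $G$ acts on $Y_h$. For a $\Dc$-spectrum $X$ we obtain a $\Dc$-spectrum $\Gamma_nX=(\Omega^{\sa(n)}Z_nX)_h$ and natural morphisms
\begin{equation}\label{eq:epsilon}
\Gamma_nX\ \xrightarrow{\ \rho\ }\ \left(\Omega^{\sa(n)}(X\sm S^{\sa(n)})\right)_h\ \longleftarrow\ X_h\ \longrightarrow\ X\ .
\end{equation}
Here $I(n)$ acts trivially on $X$. The backward morphism comes from the adjunction unit, and the last one is the projection.
\end{construction}

\begin{prop}\label{prop:homotopical}
The functor $Z_n$ takes global equivalences to morphisms that are $\upi_*$-isomorphisms of $G[n]$-spectra at every $G$-object. The functor $(-)_h$ takes $\upi_*$-isomorphisms of $G[n]$-spectra to $\upi_*$-isomorphisms of $G$-spectra.
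\end{prop}
\begin{proof}
The $r$-th subquotient in Proposition \ref{prop:filtration} is induced from the stabilizer $H\leq G[n]$ of $\mK^{n-r}$, and $(a,W\oplus\mK^{n-r})$ is an $H$-object. Induction and smashing with representation spheres preserve $\upi_*$-isomorphisms, so the five lemma proves the first claim.

By \eqref{eq:diag}, the group $\pi_*^G(Y_h)$ is the colimit of the groups $\pi_*^G(\bL^\mK(\mK^n,U_\mK)_+\sm_{I(n)}Y)$ over $G$-representations $U$. The Stiefel manifold is a closed smooth $G[n]$-manifold on which $I(n)$ acts freely. By \cite{illman} it is a finite $G[n]$-CW-complex, and its isotropy groups $H$ inject into $G$. For these we have $(G[n]/H)_+\sm_{I(n)}Y\iso G_+\sm_HY$. The second claim follows by induction over the cells.
\end{proof}

So $\Gamma_n$ descends to the homotopy category of $\Spgl_\Dc$. There \eqref{eq:epsilon} defines a natural transformation $\epsilon:\Gamma_nX\to X$.

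\begin{theorem}\label{thm:vanishing}
Let $X$ and $Y$ be Thom functors of ranks $k$ and $j$, with $k>j$. Then the mapping spectrum $\map(\Sigma^\infty X,\Sigma^\infty Y)$ in $\Spgl_\Dc$ is trivial.
\end{theorem}
\begin{proof}
We first show that $\epsilon:\Gamma_k\Sigma^\infty X\to\Sigma^\infty X$ is an equivalence. We fix a $G$-object $(a,W)$. Proposition \ref{prop:cross} (ii) identifies the effect of $\epsilon$ on $\pi_*^G$ with the map
\begin{equation}\label{eq:colim}
\colim_U\ \pi_*^G\left(\Sigma^\infty\bL^\mK(\mK^k,U_\mK)_+\sm_{I(k)}T\right)\ \to\ \pi_*^G(\Sigma^\infty T/I(k))\ .
\end{equation}
The space in the $U$-th term is the Thom space of the pullback of $\omega\oplus\Hom(\xi,W)$ along the bundle $\bL^\mK(\xi,U_\mK)\to B$ of fiberwise isometric embeddings. The map is induced by the bundle projection.

Since $B$ is compact, the real $G$-vector bundle underlying $\xi$ embeds isometrically into a product bundle $B\times U'$ \cite[Proposition 2.4]{segal}. We extend scalars and precompose with the natural equivariant isometric embedding $\xi\to\xi\otimes_\mR\mK$ of \cite[Proposition A.26]{schwede:stiefel}. This yields a $G$-equivariant section $\iota$ of $\bL^\mK(\xi,U'_\mK)\to B$, so \eqref{eq:colim} is surjective. The inclusion of $\bL^\mK(\xi,U_\mK)$ into $\bL^\mK(\xi,U_\mK\oplus U'_\mK)$ is $G$-homotopic over $B$ to a map that factors through $B$, by the homotopy $\varphi\mapsto(\cos(t)\varphi,\sin(t)\iota)$. So \eqref{eq:colim} is also injective.

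By Proposition \ref{prop:cross} (i), $\Gamma_k\Sigma^\infty Y$ is trivial. Every morphism $f:\Sigma^\infty X\to\Sigma^\infty Y$ in the homotopy category therefore satisfies $f\circ\epsilon=\epsilon\circ\Gamma_kf=0$, and hence $f=0$. The same applies to all suspensions of $X$ and of $Y$, so all homotopy groups of the mapping spectrum vanish.
\end{proof}

We write $\Cc_k$ for the smallest stable full subcategory of $\Spgl_\Dc$ that contains the suspension spectra of all Thom functors of rank $k$. Then $\map(\Cc_k,\Cc_j)=0$ for $k>j$. Filtered $\Dc$-spaces are introduced in Definition \ref{def:filtered}.

\begin{theorem}\label{thm:split}
Let $F$ be a filtered $\Dc$-space such that $F_k/F_{k-1}$ is a Thom functor of rank $k$ for all $k\geq0$. Then in $\Spgl_\Dc$ the projection $\Sigma^\infty_+F_k\to\Sigma^\infty F_k/F_{k-1}$ has a contractible space of sections $s_k$, and
\[ \sum s_k\ :\ {\bigvee}_{k\geq0}\ \Sigma^\infty F_k/F_{k-1}\ \to\ \Sigma^\infty_+F \]
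is an equivalence.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:vanishing} and induction over the filtration, $\map(\Sigma^\infty F_k/F_{k-1},\Sigma^\infty_+F_{k-1})$ is trivial. So $\map(\Sigma^\infty F_k/F_{k-1},-)$ takes the projection to an equivalence, and the fiber over the identity is contractible. By induction on $n$, the morphism $\sum_{k\leq n}s_k$ is an equivalence onto $\Sigma^\infty_+F_n$. Now we pass to the colimit.
\end{proof}

\begin{construction}
Let a topological group $C$ act continuously on an object $W$ of $\Jc$. For a $\Pc$-spectrum $X$ we define an orthogonal $C$-spectrum by
\[ (\gl_WX)(U)\ =\ X(U_\mK,W)(U)\ , \]
where $C$ acts on $U_\mK$ through $G(\mK)$. This functor preserves wedges. By \eqref{eq:diag}, it takes global equivalences to $C$-global equivalences in the sense of \cite[Definition A.6]{schwede:stiefel}. It sends $\Sigma^\infty_+M$ to $\Sigma^\infty_+\bL/W$, and it sends $\Sigma^\infty D_k$ to $\Sigma^\infty(\bGr_k^\mK)^{\Hom(\mK^k,W)\oplus\ad(k)}$.
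\end{construction}

\begin{theorem}\label{thm:stiefel}
The eigenspace filtration of $M$ has a contractible space of splittings $(s_k)$ in $\Spgl_\Pc$. For every action of a topological group $C$ on an object $W$ of $\Jc$, the morphism
\[ \sum\gl_W(s_k)\ :\ {\bigvee}_{k\geq0}\ \Sigma^\infty(\bGr_k^\mK)^{\Hom(\mK^k,W)\oplus\ad(k)}\ \to\ \Sigma^\infty_+\bL/W \]
is an isomorphism in the $C$-global stable homotopy category. For $W=\mK^m$ and $C=G(\mK)$ it is the isomorphism of \cite[Theorem 3.8]{schwede:stiefel}.
\end{theorem}
\begin{proof}
The spaces $F_k(V,W)$ are compact and semialgebraic, so they make $M$ a filtered $\Pc$-space. The first two claims thus follow from Example \ref{eg:stiefel} and Theorem \ref{thm:split}.

For the last claim we restrict to $V=\mK^k$, that is, to the parameter category $\tilde I(k)$. Crabb's map
\[ t_W\ :\ D_k(\mK^k,W)\sm S^{\sa(k)}=S^{\Hom(\mK^k,\mK^k\oplus W)}\ \to\ M(\mK^k,W)_+\sm S^{\sa(k)} \]
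collapses along the open embedding $(f,\alpha)\mapsto f\exp(-\alpha)$, and it is natural in $W$. Its composite with the projection to $D_k(\mK^k,W)\sm S^{\sa(k)}$ is the collapse map of the open self-embedding $e(y,x,\alpha)=\mathfrak c(y,x)\exp(-\alpha)$ of $\Hom(\mK^k,W)\oplus\ad(k)\oplus\sa(k)$. Here $\mathfrak c$ is the Cayley transform, and the differential of $e$ at $0$ is the identity; see the proof of \cite[Theorem 3.7]{schwede:stiefel}.

The formula $e_s(v)=s\,e(0)+(e(sv)-e(0))/s$ defines an isotopy from the identity to $e$. The $W$-component of $e_s(y,x,\alpha)$ is the composite of $y$ with an automorphism of $\mK^k$. So the collapse maps of the $e_s$ are natural in $W$, too. Hence the maps $t_W$ define a section over the parameter category $\tilde I(k)$. By the uniqueness in Theorem \ref{thm:split}, it agrees with the restriction of $s_k$. In particular, $s_k(\mK^k,\mK^m)$ is the $\tilde I(k)$-equivariant stable class of $t_{\mK^m}$.

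The embedding $\mK^k\to\mK^k\otimes_\mR\mK$ and \eqref{eq:diag} give a natural map from the representation-graded $\tilde I(k)$-homotopy groups of $X(\mK^k,\mK^m)$ to those of $\gl_{\mK^m}X$. By definition, it takes the identity of the sphere $D_k(\mK^k,\mK^m)$ to Schwede's tautological class, and it takes $t_{\mK^m}$ to his class $\langle t_{k,m}\rangle$. So $\gl_{\mK^m}(s_k)$ sends the former class to the latter. This property characterizes Schwede's morphism \cite[(3.6)]{schwede:stiefel}.
\end{proof}

\begin{rk}
Let $W$ be an increasing union of finite-dimensional $C$-invariant subspaces $W_i$. Then we can define $\gl_W$ as the mapping telescope of the functors $\gl_{W_i}$, and we obtain a $C$-global splitting of $\Sigma^\infty_+\bL/W$. For $W=\mK^\infty$ this selects a preferred choice of the splitting in \cite[Theorem 4.5]{schwede:stiefel}, which is there only defined up to a $\lim^1$-term.
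\end{rk}

\section{The diagonal}\label{sec:diagonal}

In this section we show that the complex splitting is $E_1$-comultiplicative, and that this cannot be improved. Until Theorem \ref{thm:sharp} we take $\mK=\mC$. We write $\Pc_0\subset\Pc$ for the subcategory of $\mC$-linear morphisms. It is of the form $\Dc$, with $\Ac$ the category of linear isometric embeddings and the trivial functor to $G(\mC)$.

Graded and filtered objects of $\Spgl_{\Pc_0}$ are indexed by the set $\mN$ and the poset $\mN$, respectively, and they are multiplied by Day convolution. Left Kan extension is a symmetric monoidal functor $\spl$ from graded to filtered objects, with $\spl(A)_n=\bigvee_{k\leq n}A_k$; compare \cite[Section 2]{hahn-yuan}. We call a graded object $A$ {\em pure} if $A_k\in\Cc_k$ for all $k$.

\begin{prop}\label{prop:pure}
The functor $\spl$ is fully faithful on pure objects.
\end{prop}
\begin{proof}
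Let $A$ and $A'$ be pure. By adjunction and Theorem \ref{thm:vanishing},
\[ \map(\spl A,\spl A')\ \simeq\ {\prod}_k\map\big(A_k,{\bigvee}_{j\leq k}A'_j\big)\ \simeq\ {\prod}_k\map(A_k,A'_k)\ .\qedhere \]
\end{proof}

It therefore suffices to make the diagonal coherently compatible with the filtration.

\begin{construction}
We parameterize $S^1\setminus\{1\}$ by $\lambda(t)=(it-1)/(it+1)$, for $t\in\mR$. For a compact interval $J\subset\mR$ and $f\in M(V,W)$ we set
\[ \mu_J(f)\ =\ {\sum}_{t\in J}\ \dim\ker(f-\lambda(t)\cdot i_1)\ . \]
The structure maps of $M$ preserve this number. We abbreviate $\mu=\mu_{[-1,1]}$, and we define subfunctors of $M$ by $N_k=\{f:\mu(f)\leq k\}$. Proposition \ref{prop:affine} establishes three facts.
\begin{enumerate}[(a)]
\item The subspace $N_k(V,W)$ is open and contains $F_k(V,W)$.
\item The group of increasing affine maps $c:\mR\to\mR$ acts on $M$ by natural automorphisms. They preserve each $F_k$ and satisfy $\mu_J(c^{-1}f)=\mu_{c(J)}(f)$.
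\item At every $G$-object, the inclusion $F_k^G\to N_k^G$ is a weak equivalence.
\end{enumerate}
We model the operad $E_1$ by tuples $(c_1,\dots,c_r)$ of increasing affine maps that take $[-1,1]$ to pairwise disjoint subintervals of $[-1,1]$. This operad coacts on $M$ by
\begin{equation}\label{eq:coaction}
M\ \to\ M^r\ ,\qquad f\ \longmapsto\ (c_1^{-1}f,\dots,c_r^{-1}f)\ .
\end{equation}
By (b) and the disjointness of the intervals, $\sum_j\mu(c_j^{-1}f)\leq\mu(f)$.
\end{construction}

\begin{theorem}\label{thm:comult}
The splitting of Theorem \ref{thm:stiefel} is $E_1$-comultiplicative in $\Spgl_{\Pc_0}$. So are its image in genuine $G$-spectra at every $G$-object of $\Pc_0$, and the splitting of $\Sigma^\infty_+\mathbf U/m$ in global spectra for every $m\geq0$.
\end{theorem}
\begin{proof}
We consider the following topological category $\Mc$. An object is a $\Pc_0$-space $X$ whose values are smooth manifolds with smooth actions of the automorphism groups, together with upper semicontinuous functions $\mu$ from these values to $\mN$ that the structure maps preserve. Morphisms are natural maps that do not increase $\mu$. Taking products and adding the functions makes $\Mc$ symmetric monoidal.

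Sending $(X,\mu)$ to the filtered object $(\Sigma^\infty_+\{\mu\leq k\})_k$ is a lax symmetric monoidal functor, and we claim that it is strong. Indeed, $\{\mu+\mu'\leq k\}$ is covered by the open sets $\{\mu\leq p\}\times\{\mu'\leq q\}$ with $p+q\leq k$. The poset of those $(p,q)$ whose set contains a given point has a least element. The Seifert--van Kampen theorem \cite[Theorem A.3.1]{lurie} says that a space is the homotopy colimit of a diagram of open subsets whenever all these posets are weakly contractible. We apply it to every fixed point space, and the claim follows.

By \eqref{eq:coaction}, $(M,\mu)$ is an $E_1$-coalgebra in $\Mc$. So $N=(\Sigma^\infty_+N_k)_k$ is a filtered $E_1$-coalgebra. Its colimit is $\Sigma^\infty_+M$ with the diagonal coalgebra structure. To see this, we note that after forgetting $\mu$, the formula \eqref{eq:coaction} defines a coaction of the operad of {\em all} tuples of increasing affine maps. The spaces of this operad are contractible. It contains the commutative operad as the tuples of identity maps, and these coact by the diagonals.

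Let $D$ be the graded object $(\Sigma^\infty D_k)_k$. By (c), the splitting is an equivalence of filtered objects $\spl(D)\simeq N$, and we transport the coalgebra structure along it. The spectra $\Sigma^\infty D_k$ are flat, and ranks add under smash product. So all tensor powers of $D$ are pure. By Proposition \ref{prop:pure}, $\spl$ is a fully faithful symmetric monoidal functor on the full subcategory spanned by these powers. Hence the coalgebra structure on $\spl(D)$ comes from one on $D$. Passing to colimits proves the first claim. The others follow because evaluation and $\gl_W$ are symmetric monoidal on the objects involved, see Proposition \ref{prop:monoidal}.
\end{proof}

The next theorem is non-equivariant. We call a splitting {\em homotopy comultiplicative} if the component $\Sigma^\infty D_k\to\Sigma^\infty D_p\sm D_q$ of the diagonal is null for $p+q\neq k$. For $m=0$ we call it {\em multiplicative} if the Pontryagin product of $s_p$ and $s_q$ factors through $s_{p+q}$ up to homotopy.

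\begin{theorem}\label{thm:sharp}
Let $m\geq0$.
\begin{enumerate}[\em (i)]
\item No splitting of $O/O(m)$ or $Sp/Sp(m)$ is homotopy comultiplicative.
\item No splitting of $U/U(m)$ is $E_2$-comultiplicative.
\item No splitting of $O$, $U$ or $Sp$ is multiplicative.
\end{enumerate}
\end{theorem}
\begin{proof}
We say that a cohomology class has weight $k$ if it vanishes on all summands except the $k$-th. Every reduced class of $F_1\iso D_1=(\mK P^\infty)^{m\xi\oplus\ad(\xi)}$ extends to a class of weight $1$. Classes of weight $2$ vanish on $F_1$.

(i) For a homotopy comultiplicative splitting, cup products add weights. So all products in the reduced cohomology of $D_1$ would vanish, in every multiplicative theory. For $\mK=\mR$, the mod $2$ Thom class satisfies $u^2=w_1^mu\neq0$.

For $\mK=\mH$ we use real $K$-theory. All bundles over $\mH P^\infty$ are spin, and $KO^*(\mH P^\infty)=KO^*[[x]]$, with $x$ the Euler class of $\xi$. The Thom class of $D_1$ satisfies $u^2=\pm x^me\cdot u$, where $e$ is the Euler class of $\ad(\xi)$. The sphere bundle of $\ad(\xi)$ is $\mC P^\infty$. If $e$ were zero, the Gysin sequence would make $KO^*(\mH P^\infty)\to KO^*(\mC P^\infty)$ injective. But $\eta x\in KO^3(\mH P^\infty)$ is non-zero, whereas $KO^3(\mC P^\infty)=0$ by \cite{fujii}. So $e\ne0$, and hence $u^2\neq0$.

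(ii) The cup-1 square $y\mapsto Sq^{|y|-1}y$ in mod $2$ cohomology is obtained by composing $y\sm y$ with the binary part of the $E_2$-coalgebra structure. For a graded $E_2$-coalgebra it therefore doubles weights. It would thus vanish on the reduced cohomology of $D_1=\Sigma(\mC P^\infty/\mC P^{m-1})$. But for $j>m$ it sends the suspension of $c_1^j$ to the suspension of $c_1^{2j}$, which is non-zero.

(iii) We have $I(1)=S^d\subset F_1$, with $d=0$, $1$ or $3$. The reduced fundamental class $g\in\pi_d(\Sigma^\infty_+I(1))$ projects to the bottom cell $b$ of $D_1$. So $s_1b=g+c$ for some $c\in\pi_d(\mS)$. The square of this class comes from the subgroup $I(1)$, so it lies in the summands with $k\leq1$. For a multiplicative splitting it also lies in the summand with $k=2$, and so it vanishes.

For $d=0$ this is impossible, because the group ring $\mZ[\pi_0(O)]$ has no non-zero nilpotent elements. For $d=1$ or $3$ we have $g^2=hg$, where $h\in\pi_d(\mS)$ is the Hopf construction on the multiplication of $S^d$, a class of Hopf invariant one. Since $d$ is odd, $(g+c)^2=hg+c^2$. Projecting to $D_1$ yields $hb=0$, so $b$ extends over the mapping cone of $h$. Then the mod $2$ Thom class $u\in H^d(D_1)$ satisfies $Sq^{d+1}u\neq0$, which cannot happen in a space.
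\end{proof}

\begin{rk}
Complex conjugation has to be excluded from Theorem \ref{thm:comult}. Otherwise its geometric fixed points would give a comultiplicative splitting of $O/O(m)$.
\end{rk}

\section{Arbitrary pairs of representations}\label{sec:ullman}

In this section we consider $\mK$-linear representations $V$ and $V'$ of a compact Lie group $G$ with $n=\dim V\leq\dim V'$. We do not assume that $V$ embeds equivariantly into $V'$.

\begin{construction}
We recall Ullman's tower \cite[Section 4]{ullman}, which he considers for $\mK=\mC$. Let $e_1\geq\dots\geq e_n$ denote the eigenvalues of $\alpha\in\sa(V)$. We set $\tilde X_n=(\sa(V)\times\bL^\mK(V,V'))^+$. For $0\leq k<n$ we let $\tilde X_k$ be the one-point compactification of the image of the proper map
\[ \sa(V)\times\bL^\mK(V,V')\ \to\ \sa(V)\times\Hom(V,V')\ ,\qquad(\alpha,f)\longmapsto(\alpha,f\circ(\alpha-e_{k+1})_+)\ . \]
So $\tilde X_k$ remembers the restriction of $f$ to the eigenspaces for the eigenvalues greater than $e_{k+1}$. Further restriction defines maps $\pi_k:\tilde X_k\to\tilde X_{k-1}$. The $G$-spectra $X_k=S^{-\sa(V)}\sm\Sigma^\infty\tilde X_k$ form a tower
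\[ \Sigma^\infty_+\bL^\mK(V,V')=X_n\ \to\ X_{n-1}\ \to\ \cdots\ \to\ X_0=\mS\ . \]
The tower {\em splits} if each of its maps has a section.
\end{construction}

\begin{theorem}\label{thm:ullman}
Ullman's tower splits if and only if $V$ is isomorphic to a subrepresentation of $V'$. If $V'=V\oplus W$, then the composite $\Sigma^\infty_+F_k(V,W)\to X_n\to X_k$ is an equivalence of genuine $G$-spectra for every $k$.
\end{theorem}
\begin{proof}
If the tower splits, then taking geometric fixed points exhibits $\mS$ as a retract of $\Sigma^\infty_+(\bL^\mK(V,V')^G)$. So there is an equivariant isometric embedding.

For the converse we use the parameter category $G$, and we view $\tilde X_k$, for $V'=V\oplus W$, as a functor of $W$. We claim that the stable cofiber of $\pi_k$ lies in $\Cc_k$. Ullman identified this cofiber for fixed $W$; we give an argument that is visibly natural.

Over the locus $e_k=e_{k+1}$, taken to be empty for $k=n$, the map $\pi_k$ is a homeomorphism. All spaces involved are semialgebraic, so we can collapse this part of source and target without changing the stable cofiber. Away from this locus, $\alpha$ is uniquely described by the following data:
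\begin{itemize}
\item the sum $\xi\in Gr_k(V)$ of the eigenspaces for $e_1,\dots,e_k$;
\item the restriction $\alpha|_{\xi^\perp}\in\sa(\xi^\perp)$;
\item the real number $\log(e_k-e_{k+1})$, to be replaced by $e_n$ if $k=n$;
\item the endomorphism $p=\alpha|_\xi-e_k\in\partial P(\xi)$.
\end{itemize}
In these coordinates the collapsed map is given, fiberwise over $Gr_k(V)$, by the smash product of $S^{\mR\oplus\sa(\xi^\perp)}$ with
\[ \partial P(\xi)^+\sm\bL^\mK(\xi,V')_+\ \to\ \{\beta\in\Hom(\xi,V') : \ker\beta\neq0\}^+\ ,\qquad(p,f)\longmapsto fp\ . \]
Since $P(\xi)^+$ is the cone on $\partial P(\xi)^+$, polar decomposition identifies the mapping cone of this map with $S^{\Hom(\xi,V')}$. So the mapping cone of the collapsed map is naturally homeomorphic to
\[ Gr_k(V)^{\mR\oplus\sa(\xi^\perp)\oplus\Hom(\xi,V)\oplus\Hom(\xi,W)}\ . \]
This is a Thom functor of rank $k$, which proves the claim. Also, $\tilde X_0=S^{\sa(V)}$ is a Thom functor of rank $0$.

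Now let $Q$ be the cofiber of the composite
\[ S^{\sa(V)}\sm\Sigma^\infty_+F_k\ \to\ \Sigma^\infty\tilde X_n\ \to\ \Sigma^\infty\tilde X_k\ . \]
Source and target are finite extensions of objects of $\Cc_0,\dots,\Cc_k$, and hence so is $Q$. The cofibers of the two individual maps are finite extensions of objects of $\Cc_{k+1},\dots,\Cc_n$, and hence so is $Q$. By Theorem \ref{thm:vanishing} the identity of $Q$ is null. This proves the second statement. The inclusions $F_{k-1}\to F_k$ then provide sections of the maps $X_k\to X_{k-1}$.
\end{proof}

\section{Loop spaces}\label{sec:loops}

In this section $\mK=\mC$. We first recall the Mitchell--Richter filtration and its subquotients from \cite{crabb}, in a form that exhibits their naturality. Then we split the filtration and relate it to the coalgebra of Section \ref{sec:diagonal}.

\begin{construction}\label{con:R}
A {\em lattice} is a $\mC[z]$-submodule of $V[z^{\pm1}]$ that lies between $z^jV[z]$ and $z^{-j}V[z]$ for some $j$. For a Laurent polynomial $g=\sum g_jz^j$ with coefficients in $\End(V)$ we set $\tilde g=\sum g_j^*z^j$. The assignment $g\mapsto\tilde g\cdot V[z]$ is a bijection from the based Laurent polynomial loops in $U(V)$ to the lattices \cite[Section 8.3]{pressley-segal}. It identifies the compact space $S_k(V)$ of polynomial loops with determinant $z^k$ with the space of lattices $\Lambda\subseteq V[z]$ of codimension $k$. The quotients $V[z]/\Lambda$ form a hermitian vector bundle $\xi_k$ over $S_k(V)$.

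We let $R_k(V,W)\subset\Omega M(V,W)$ consist of the restrictions $g|_V$ for $g\in S_j(V\oplus W)$ and $j\leq k$. These are compact semialgebraic sets, and morphisms of $\Pc$ act on them coefficientwise. So their colimit $R$ is a filtered $\Pc$-space. For $W\neq0$ the map $R(V,W)\to\Omega M(V,W)$ is a non-equivariant weak equivalence \cite{crabb,arone}.

Two loops have the same restriction to $V$ if and only if they differ by right multiplication with a based Laurent polynomial loop $h$ in $U(W)$. This operation replaces the lattice $\Lambda\subseteq(V\oplus W)[z]$ by $(1\oplus\tilde h)\Lambda$. There is exactly one $h$ for which the new lattice has image $W[z]$ under the projection to $W[z^{\pm1}]$. We call this the {\em normal form}. It still lies in $(V\oplus W)[z]$, and it has smaller codimension unless $h=1$.

So $R_k/R_{k-1}$ is the one-point compactification of the open subset of normal forms in $S_k(V\oplus W)$. These are the lattices $\Lambda$ for which $V[z]\to(V\oplus W)[z]/\Lambda$ is onto. Such a lattice is the same as a point $\Lambda\cap V[z]$ of $S_k(V)$ together with a linear map from $W$ to the fiber of $\xi_k$. Passing to adjoints gives a natural homeomorphism
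\[ R_k(V,W)/R_{k-1}(V,W)\ \iso\ S_k(V)^{\Hom(\xi_k,W)}\ . \]
\end{construction}

We call a pair $(V,W)$ of unitary $G$-representations {\em ample} if every irreducible summand of $V$ occurs in $W$. This property passes to closed subgroups.

\begin{theorem}\label{thm:loops}
The Mitchell--Richter filtration has a contractible space of splittings
\[ \Sigma^\infty_+R(V,W)\ \simeq\ {\bigvee}_{k\geq0}\ \Sigma^\infty S_k(V)^{\Hom(\xi_k,W)} \]
in $\Spgl_\Pc$. For unitary $G$-representations, $R(V,W)\to\Omega M(V,W)$ is a $G$-weak equivalence if and only if $(V,W)$ is ample.
\end{theorem}
\begin{proof}
The first claim is an instance of Theorem \ref{thm:split}. For the second, let $H\leq G$ be closed, and let $V_\gamma$ and $W_\gamma$ be the multiplicity spaces of the irreducible $H$-representations $\gamma$. The normal form of an $H$-fixed loop is $H$-fixed, because it is unique. So the map of $H$-fixed points is the product of the maps $R(V_\gamma,W_\gamma)\to\Omega M(V_\gamma,W_\gamma)$. Such a factor is a weak equivalence if $V_\gamma=0$ or $W_\gamma\neq0$. Otherwise it induces the inclusion $\mN\to\mZ$ on path components.
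\end{proof}

The basepoint $i_1$ is fixed by the affine group, so it coaugments the filtered coalgebra $N\simeq(\Sigma^\infty_+F_k)_k$ from the proof of Theorem \ref{thm:comult}. We use the cobar construction of \cite[Sections 5.2.2 and 5.2.6]{lurie}. It takes a coaugmented $E_1$-coalgebra $Y$ to an $E_1$-algebra with underlying object $\Tot(Y^{\otimes\bullet})$. A monoidal functor $\Psi$ induces a morphism of algebras $\Psi(\Cobar Y)\to\Cobar(\Psi Y)$. For a based space with its diagonal, the cobar construction is the loop space.

\begin{theorem}\label{thm:cobar}
There is an equivalence $(\Sigma^\infty_+R_k)_k\simeq\Cobar(N)$ of filtered objects in $\Spgl_{\Pc_0}$. It makes the suspended Mitchell--Richter filtration a filtered $E_1$-algebra, and it makes the splitting of Theorem \ref{thm:loops} an equivalence of filtered $E_1$-algebras with $\spl$ of a graded $E_1$-algebra. At every ample pair, the underlying algebra is the genuine $G$-spectrum $\Sigma^\infty_+\Omega M(V,W)$ with its loop multiplication.
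\end{theorem}
\begin{proof}
We have $N\simeq\spl(D)$ as coaugmented coalgebras, and we set $A=\Cobar(D)$. The $r$-th normalized term of $D^{\otimes\bullet}$ is concentrated in weights at least $r$. So in each weight the totalization is a finite limit. Therefore $A$ is pure, and $\Cobar(N)\simeq\spl(A)$ as algebras.

\smallskip
{\em Step 1: a model for the cobar construction.} We use the familiar description by intervals. Let $\Qc$ be the poset of subsets $J=J_0\sqcup\dots\sqcup J_{r+1}$ of $[-\infty,\infty]$, where $r\geq0$, the $J_j$ are disjoint non-degenerate closed intervals in increasing order, $-\infty\in J_0$ and $\infty\in J_{r+1}$. Taking the ordered set $[r]$ of gaps defines a functor $\Qc\to\Delta^{\rm op}$.

This functor is cofinal. Indeed, monotone maps $[r]\to[p]$ correspond to the components of the space of sequences $x_1\leq\dots\leq x_p$ in the interior of $J$, and these components are contractible. As $J$ varies, these spaces form an open cover of a $p$-simplex, and the $J$ whose space contains a given point form a cofiltered poset. So the relevant comma category is weakly contractible by \cite[Theorem A.3.1]{lurie}.

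Hence $\Cobar(N)$ is the limit over $\Qc^{\rm op}$ of $J\mapsto N^{\otimes r}$. We apply to the $j$-th factor the increasing affine map from $[-1,1]$ onto $J_j$. Then this diagram becomes the image of the diagram
\[ J\ \longmapsto\ (M^r,\ \mu_{J_1}+\dots+\mu_{J_r}) \]
in $\Mc$. For $J\subseteq J'$, the $j$-th coordinate of the structure map is the coordinate of the component of $J'$ containing $J_j$. It is the basepoint if that component is one of the two outer ones.

\smallskip
{\em Step 2: the filtered morphism.} Let $\Delta(J)$ be the simplex of weakly increasing locally constant functions $\sigma:J\to[0,2\pi]$ with $\sigma(J_0)=0$ and $\sigma(J_{r+1})=2\pi$. We write $\sigma_j=\sigma(J_j)$. The evaluation maps
\[ \Omega M\times\Delta(J)\ \to\ M^r\ ,\qquad(f,\sigma)\longmapsto(f(e^{i\sigma_1}),\dots,f(e^{i\sigma_r}))\ , \]
are natural in $J$. They induce the canonical morphism $\Sigma^\infty_+\Omega M\to\Cobar(\Sigma^\infty_+M)$. We claim that
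\begin{equation}\label{eq:count}
{\sum}_j\ \mu_{J_j}(f(e^{i\sigma_j}))\ \leq\ k\qquad\text{for $f=g|_V$ with $g\in S_k(V\oplus W)$.}
\end{equation}

A composition series of the quotient by the lattice of $g$ writes $g$ as a product of $k$ loops $1-p+zp$, with $p$ an orthogonal projection of rank one. So along $z=e^{is}$, the operator $-ig^{-1}dg/ds$ is positive semidefinite. The eigenvalues of $g(e^{is})$ can therefore be listed as $e^{i\phi_a(s)}$, with $\phi_a$ continuous and weakly increasing from $0$ to $2\pi k_a$. Taking determinants shows that $\sum k_a=k$.

The argument of $\lambda(t)$ is $\pi-2\arctan(t)\in(0,2\pi)$, which is strictly decreasing in $t$. On the other hand, $\phi_a(\sigma_j)$ is weakly increasing in $j$. So for each $a$ and each $0\leq l<k_a$ there is at most one $j$ with $\phi_a(\sigma_j)\in2\pi l+\arg\lambda(J_j)$. Every vector in $\ker(f(z)-\lambda\cdot i_1)$ is an eigenvector of $g(z)$ for $\lambda$, so \eqref{eq:count} follows.

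By \eqref{eq:count}, evaluation defines a filtered morphism $(\Sigma^\infty_+R_k)_k\to\Cobar(N)\simeq\spl(A)$. By Theorem \ref{thm:loops} and Proposition \ref{prop:pure}, it is obtained by applying $\spl$ to morphisms $w_k:\Sigma^\infty R_k/R_{k-1}\to A_k$.

\smallskip
{\em Step 3: ample pairs.} At an ample pair we have a commutative square of genuine $G$-spectra, whose lower and right maps are morphisms of algebras:
\[ \xymatrix@C=15mm{\Sigma^\infty_+R\ar[r]^-{\bigvee w_k}\ar[d]_\simeq&\bigvee_kA_k\ar[d]\\ \Sigma^\infty_+\Omega M\ar[r]&\Cobar(\Sigma^\infty_+M)} \]
All fixed point spaces $M^H=\prod M(V_\gamma,W_\gamma)$ are simply connected. So the $r$-th layer $\Sigma^{-r}\Sigma^\infty M^{\sm r}$ of the $\Tot$-tower has $r$-connective geometric fixed points, and the same holds for its weight summands. Hence the connectivity of $\bigvee A_k\to\Tot_r$ tends to infinity with $r$, uniformly on all geometric fixed points.

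The same is true for $\Sigma^\infty_+\Omega M\to\Tot_r$. This is the convergence of the Eilenberg--Moore tower \cite{dwyer} for the simply connected spaces $M^H$, since geometric fixed points commute with finite limits. Connectivity of $G$-spectra is detected on geometric fixed points, so the lower and right maps are equivalences. Hence every $w_k$ is an equivalence at ample pairs. This also proves the last statement of the theorem.

\smallskip
{\em Step 4: all pairs.} Let $Q\in\Cc_k$ be the cofiber of $w_k$. It suffices to show that the geometric fixed points $\Phi^GQ(V,W)$ vanish for every $G$-object. We use induction on the number of isomorphism classes of irreducible summands of $V$ that do not occur in $W$. Step 3 starts the induction.

Let $\gamma$ be such a summand, and set $E=\gamma^{\oplus(k+1)}$ and $n=\dim E>k$. By Propositions \ref{prop:cross} (i) and \ref{prop:homotopical}, $Z_nQ(V,W)$ is trivial as a spectrum for the group $G[n]=G\times U(n)$. We restrict it to the graph of the representation $E$. For $r<n$, the $r$-th subquotient of Proposition \ref{prop:filtration} is formed from a bundle over $Gr_{n-r}(E)$ with fiber $Q(V,W\oplus E')\sm S^{\sa(E-E')}$ over $E'$.

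We choose a finite $G$-CW-structure on this Grassmannian. A cell with proper isotropy group contributes an induced spectrum, on which $\Phi^G$ vanishes. For a fixed cell, $E'$ is a non-zero sum of copies of $\gamma$, so $\Phi^G$ vanishes by the inductive hypothesis. Hence $\Phi^G$ also vanishes on the last subquotient $Q(V,W)\sm S^{\sa(E)}$, and thus on $Q(V,W)$.
\end{proof}

\begin{cor}
For an ample pair, the suspension spectrum of the free loop space of $M(V,W)$ is an infinite wedge of finite genuine $G$-spectra. The $k$-th summand is the weight $k$ part of the cyclic bar construction on the graded algebra $(\Sigma^\infty S_j(V)^{\Hom(\xi_j,W)})_j$.
\end{cor}
\begin{proof}
The free loop space of a connected space is the cyclic bar construction on its based loop space \cite{goodwillie}. We apply this to all fixed point spaces of $M(V,W)$ and use Theorem \ref{thm:cobar}. The cyclic bar construction on a graded algebra is graded. The weight $0$ part of our algebra is $\mS$, so in weight $k$ only the $k$-skeleton contributes. The summands are therefore finite.
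\end{proof}

\appendix

\section{Diagrams of global spectra}\label{app:global}

We extend the formalism of \cite[Appendix A]{schwede:stiefel} from topological groups to topological categories. We use the following facts about orthogonal $G$-spectra for a compact Lie group $G$, see \cite[Sections 3.1, 3.2 and 3.5]{schwede:global}.
\begin{itemize}
\item The $\upi_*$-isomorphisms are preserved by induction from closed subgroups, by looping with representation spheres, and by smashing with based $G$-CW-complexes or with $G$-flat orthogonal spectra.
\item The unit $Y\to\Omega^U(Y\sm S^U)$ is a $\upi_*$-isomorphism for every representation $U$.
\item Equivariant homotopy groups have long exact sequences for mapping cones and h-cofibrations. They commute with wedges, and with sequential colimits along closed embeddings.
\end{itemize}

\begin{defn}
Let $\Ec$ be an essentially small topological category. An {\em $\Ec$-space} or {\em $\Ec$-spectrum} is a continuous functor from $\Ec$ to spaces or to orthogonal spectra. A morphism of $\Ec$-spectra is a {\em global equivalence} if it induces an isomorphism on $\pi_*^G$ at every $G$-object, for all compact Lie groups $G$. We write $\Spgl_\Ec$ for the $\infty$-categorical localization at the global equivalences.
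\end{defn}

For a topological group $\Ec$ this is Schwede's definition. Evaluation at a $G$-object preserves h-cofibrations, colimits, suspensions and loops. So the proof of \cite[Theorem A.11]{schwede:stiefel} shows that $\Ec$-spectra form a cocomplete stable cofibration category. Hence $\Spgl_\Ec$ is stable and cocomplete, with coproducts and cofibers given by wedges and mapping cones.

For a $G$-object $e$ and a faithful $G$-representation $U$, the functor $X\mapsto\pi_0^G(X(e))$ is represented by $\Sigma^\infty_+(\Ec(e,-)\times_G\bL^\mR(U,-))$. The proof is that of \cite[Theorem A.17]{schwede:stiefel}, with the group $C$ replaced by the functor $\Ec(e,-)$. So $\Spgl_\Ec$ is compactly generated, and in particular complete.

\begin{defn}\label{def:filtered}
A {\em filtered $\Ec$-space} is the colimit $F$ of a sequence of objectwise closed embeddings $\emptyset=F_{-1}\to F_0\to F_1\to\cdots$ of $\Ec$-spaces, such that $F_{k-1}(e)^G\to F_k(e)^G$ is a cofibration for every $G$-object $e$.
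\end{defn}

The projection from the mapping cone of $(F_{k-1})_+\to(F_k)_+$ to $F_k/F_{k-1}$ is then a based homotopy equivalence on all fixed point spaces. This persists after smashing with representation spheres. So $\Sigma^\infty F_k/F_{k-1}$ is the cofiber of $\Sigma^\infty_+F_{k-1}\to\Sigma^\infty_+F_k$. Moreover, $\Sigma^\infty_+F$ is the colimit of the $\Sigma^\infty_+F_k$ in $\Spgl_\Ec$.

The cofibration condition holds for compact invariant semialgebraic subsets of a representation. Their fixed point sets are again semialgebraic, and compact semialgebraic pairs can be triangulated \cite{lojasiewicz}.

\begin{construction}
Let $Y$ be a continuous functor from euclidean inner product spaces and linear isometric embeddings to orthogonal $G$-spectra. Its diagonal is the orthogonal $G$-spectrum with $(\diag Y)(U)=Y(U)(U)$. The diagonal is cofinal in the square of the poset of finite-dimensional subrepresentations $U$ of a complete $G$-universe. So there is a natural isomorphism
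\begin{equation}\label{eq:diag}
\pi_*^G(\diag Y)\ \iso\ \colim_U\ \pi_*^G(Y(U))\ .
\end{equation}
Both $(-)_h$ and $\gl_W$ are of this form.
\end{construction}

We call a $\Pc_0$-spectrum $X$ {\em flat} if $X(e)\sm-$ preserves $\upi_*$-isomorphisms of $G$-spectra for every $G$-object $e$. Flat objects are closed under the objectwise smash product. They include the suspension spectra of functors whose values are equivariant CW-complexes.

\begin{prop}\label{prop:monoidal}
The objectwise smash product of flat objects makes $\Spgl_{\Pc_0}$ a symmetric monoidal $\infty$-category whose product preserves colimits in each variable. Evaluation at a $G$-object is symmetric monoidal. The functor $\gl_W$ to global spectra is symmetric monoidal on the localizing subcategory generated by the objects $\Sigma^\infty_+X$, for $\Pc_0$-spaces $X$ with values in smooth equivariant manifolds.
\end{prop}
\begin{proof}
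We apply the small object argument to the cells
\[ (\Pc_0(e,-)_+\sm\mathbf O(U,-))/H\ \sm\ (D^j,\partial D^j)_+\ , \]
where $\mathbf O(U,-)$ is the free orthogonal spectrum on $U$ and $H\leq\Aut(e)\times O(U)$ is closed. This produces a functorial approximation by cell complexes. It is a weak equivalence on all fixed points in all levels, and hence a global equivalence. At a $G$-object $e'$, the first smash factor is semifree on the closed smooth $(G\times O(U))$-manifold $(\Pc_0(e,e')\times O(U))/H$, so it is $G$-flat. Thus cell complexes are flat.

So $\Spgl_{\Pc_0}$ is also the localization of the category of flat objects. There the smash product preserves global equivalences, mapping cones and wedges. The first two claims follow from \cite[Proposition A.5]{nikolaus-scholze}. Homotopy equivalences are inverted, so the localization also factors through the coherent nerve of the topological symmetric monoidal category of flat objects. Hence coalgebras over topological operads give coalgebras in $\Spgl_{\Pc_0}$.

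The functor $\gl_W$ is lax symmetric monoidal at the point-set level, and it preserves global equivalences, wedges and mapping cones. So it induces a lax symmetric monoidal, colimit-preserving functor to global spectra \cite[Proposition A.5 and Theorem A.7]{nikolaus-scholze}. On two of the given generators, the comparison map is the suspension of the map from the derived box product to the cartesian product of two orthogonal spaces. This is a global equivalence by \cite[Theorem 1.3.2 and Section 4.1]{schwede:global}, and the last claim follows.
\end{proof}

\section{Two facts from linear algebra}\label{app:linear}

We use the spectral theorem and polar decomposition over $\mK$; see \cite[Appendix B]{schwede:stiefel} for the quaternions. Norms are operator norms.

\begin{prop}\label{prop:theta}
For $n\geq1$ and $k\geq0$, the map
\[ \theta:\bL^\mK(\mK^n,\mK^k)_+\sm S^{\sa(n)}\ \to\ Z(n,k)^+\ ,\qquad\theta(\varphi,\alpha)=(\alpha_+,\alpha_-\varphi^*)\ , \]
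is a based homotopy equivalence, equivariantly for $\tilde I(n)\times_{G(\mK)}\tilde I(k)$.
\end{prop}
\begin{proof}
To $(q,x)\in Z(n,k)$ we assign $\alpha=q-(xx^*)^{1/2}$. Because $qx=0$, we have $\alpha_+=q$ and $\alpha_-=(xx^*)^{1/2}$. So this defines a proper map $Z(n,k)\to\sa(n)$, and $\theta$ is the compactification of a map over $\sa(n)$.

Translation $\alpha\mapsto\alpha+t$ by $t\geq0$ lifts to both sides, compatibly with $\theta$. On the source it fixes $\varphi$. On the target it sends $(q,x)$ to $((\alpha+t)_+,x_t)$, where $x_t$ arises from $x$ by replacing each singular value $s$ by $\max(s-t,0)$. The map $(x,t)\mapsto x_t$ is continuous, by the continuity of functional calculus for $\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$.

Let $e$ be the largest eigenvalue of $\alpha$. We set $c(\alpha)=-1/e$ if $e<0$, and $c(\alpha)=\infty$ otherwise. This is a continuous function to $(0,\infty]$. For finite $t$ with $0\leq t\leq c(\alpha)$ we have
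\[ \|\alpha+t\|\ \geq\ (\|\alpha\|-1)/2\qquad\text{and}\qquad\|\alpha+t\|\ \geq\ t-\|\alpha\|\ . \]
The second inequality is clear. If $e\leq-1$, the first holds because $t\leq1\leq\|\alpha\|$. If $e\geq-1$, it is the average of the bounds $\|\alpha+t\|\geq t-1$ and $\|\alpha+t\|\geq\|\alpha\|-t$.

For $t\in[0,\infty]$ we let $H_t$ be translation by $\min(t,c(\alpha))$, where translation by $\infty$ yields the basepoint. By the two inequalities, this defines continuous based homotopies on the source and on the target of $\theta$. They start at the identity, are equivariant, and commute with $\theta$.

The map $H_\infty$ collapses everything outside the open set on which $\alpha$ is negative definite. Over that set $q=0$ and $x$ is surjective, so there $\theta$ is a homeomorphism by polar decomposition. We define $\kappa$ as $H_\infty\circ\theta^{-1}$ on this open subset of $Z(n,k)^+$, and as the basepoint elsewhere. Then $\kappa$ is continuous and equivariant, with $\theta\kappa=H_\infty$ and $\kappa\theta=H_\infty$.
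\end{proof}

\begin{prop}\label{prop:affine}
Statements {\em (a)}, {\em (b)} and {\em (c)} of Section \ref{sec:diagonal} hold.
\end{prop}
\begin{proof}
(a) Since $f$ is isometric, the spaces $\ker(f-\lambda\cdot i_1)$ for different $\lambda\in S^1$ are orthogonal. Including $\lambda=1$, we see that $\mu(f)\leq\rank(f-i_1)$, so $F_k\subseteq N_k$. The condition $\mu(f)>k$ means that there are $k+1$ orthonormal vectors $x_j$ and numbers $t_j\in[-1,1]$ with $fx_j=\lambda(t_j)i_1x_j$. By compactness this is a closed condition.

(b) We give $V\oplus V\oplus W$ the hermitian form $\mathrm{Re}[u,v]-|w|^2$. To $f=(g,h)\in M(V,W)$ we assign the subspace
\[ L(f)\ =\ \{((1-g)x,(1+g)x,hx)\ :\ x\in V\}\ . \]
The form takes the value $|x|^2-|gx|^2-|hx|^2=0$ on this vector, so $L(f)$ is isotropic. Conversely, the form is negative definite on the kernel of $(u,v,w)\mapsto u+v$. So every isotropic subspace of dimension $\dim V$ is $L(f)$ for a unique $f$. This identifies $M(V,W)$ with the space of such subspaces. Under the identification we have
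\[ \ker(f-i_1)\iso L\cap(0\oplus V\oplus0)\qquad\text{and}\qquad\ker(f-\lambda(t)i_1)\iso\{u:(u,itu,0)\in L\}\ . \]
The structure map for $V\subseteq V'$ adds $0\oplus(V'-V)\oplus0$ to $L$.

We let the affine map $t\mapsto at+b$, with $a>0$, act by
\[ (u,v,w)\ \longmapsto\ (u,\ av+ibu,\ \sqrt a\,w)\ . \]
This multiplies the form by $a$, so it defines an action on $M(V,W)$. By the formulas above, the action commutes with the structure maps and preserves $F_k$. It also moves the eigenspace with parameter $t$ to the one with parameter $at+b$.

(c) We use the dilations, that is, $b=0$ and $a\geq1$. They commute with $G$, and by (b) they preserve $F_k$ and $N_k$. Suppose that $L_j\to L\in N_k$, that $a_j\to\infty$, and that $a_jL_j\to L'$. We have
\[ a_jL_j\ =\ \{(u/a_j,\ v,\ w/\sqrt{a_j})\ :\ (u,v,w)\in L_j\}\ . \]
So $L'$ contains $(0,v,0)$ for every $(u,v,w)\in L$. If $v=0$ for such a vector, then $w=0$ by isotropy. So the kernel of the second projection on $L$ is the eigenspace with parameter $0$, which has dimension at most $k$. Hence $L'\in F_k$.

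Since $M(V,W)$ is compact, it follows that large dilations move any compact subset of $N_k$ into any given neighborhood of $F_k$. By triangulability, some neighborhood of $F_k^G$ deforms into $F_k^G$ inside $N_k^G$, relative to $F_k^G$. So every map $(D^j,\partial D^j)\to(N_k^G,F_k^G)$ is homotopic, as a map of pairs, to a map into $F_k^G$. Thus the inclusion is a weak equivalence.
\end{proof}

\end{document}
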